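\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Skel}{\operatorname{Skel}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Tightness of neighbourly stacked homology manifolds by vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Tightness of a connected simplicial complex over a field $\F$ means that the $\F$-homology of each induced subcomplex injects into that of the whole complex. We give short proofs of two criteria for this property. (a) An $\F$-homology manifold with boundary is $\F$-tight if it is $(k+1)$-neighbourly and $k$-stacked. (b) The same holds for an $\F$-orientable $\F$-homology manifold without boundary.

Bagchi \cite{Ba} proved (a), and proved (b) in dimensions other than $2k+1$, using Morse inequalities for the mu-vector and several duality theorems. The only tool used here is the Mayer--Vietoris sequence for the deletion of a vertex. The argument treats all dimensions alike, so it also proves (b) in dimension $2k+1$, which is Conjecture A of \cite{Ba}.
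\end{abstract}

We fix a field $\F$ and an integer $k\geq 1$. Simplicial complexes are finite and contain the empty face. We write $\rH_i$ for reduced homology with coefficients in $\F$, and call a complex acyclic if all these groups vanish. For a set $A$ of vertices of $X$, the induced subcomplex $X[A]$ consists of the faces contained in $A$. The deletion (or antistar) $X-x$ consists of the faces not containing $x$; it equals $X$ when $x$ is not a vertex of $X$. The link of a face $\alpha$ is $\lk(\alpha,X)=\{\gamma : \gamma\cap\alpha=\emptyset,\ \gamma\cup\alpha\in X\}$. If $L=\lk(\alpha,X)$, then directly from the definitions,
\begin{equation}\label{links}
\lk(\alpha,X-x)=L-x \ \ (x\notin\alpha),\qquad
\lk(\gamma,L)=\lk(\alpha\cup\gamma,X) \ \ (\gamma\in L).
\end{equation}

Our terminology for manifolds is that of \cite{Ba,MN}. A pure $n$-dimensional complex $N$ is an $\F$-homology manifold without boundary if the link of each non-empty face $\alpha$ has the homology of a sphere of dimension $n-\#\alpha$. It is an $\F$-homology sphere if $N$ itself also has the homology of an $n$-sphere. By (\ref{links}), the links of the non-empty faces of $N$ are $\F$-homology spheres. A connected $N$ is $\F$-orientable if $H_n(N;\F)\neq 0$.

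In an $\F$-homology manifold with boundary $\Delta$, the link of a non-empty face is allowed to be acyclic instead. The non-empty faces with acyclic links, together with the empty face, form the boundary $\partial\Delta$, which is required to be an $\F$-homology manifold without boundary of one dimension less. Write $\Skel_j$ for the $j$-skeleton. If $\dim\Delta=d+1$ and $\Skel_{d-k}(\Delta)=\Skel_{d-k}(\partial\Delta)$, then $\Delta$ is called $k$-stacked. The $k$-stacked $\F$-homology manifolds without boundary are the boundaries of such $\Delta$. A complex is $(k+1)$-neighbourly if every set of at most $k+1$ of its vertices is a face.

For $i\geq 0$, let us say that $X$ is \emph{tight in degree $i$} if the inclusion induces an injection $\rH_i(Y)\to\rH_i(X)$ for every induced subcomplex $Y$ with at least one vertex. The kernel of this map is the same in reduced and unreduced homology. So $X$ is $\F$-tight in the sense of K\"uhnel \cite{Ku} precisely when it is connected and tight in every degree. Two observations are immediate.
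\begin{enumerate}
\item[(i)] Tightness in degree $i$ depends only on the $(i+1)$-skeleton.
\item[(ii)] A $(k+1)$-neighbourly complex is connected, and is tight in each degree $i\leq k-1$. Indeed, each $Y$ as above has the $k$-skeleton of a simplex, so that $\rH_i(Y)=0$.
\end{enumerate}

If $x$ is a vertex of $X$, then $X$ is the union of $X-x$ and the cone $x\ast\lk(x,X)$, and these meet in $\lk(x,X)$. As cones are acyclic, the Mayer--Vietoris sequence of this union reads
\begin{equation}\label{MV}
\rH_{i+1}(X-x)\to\rH_{i+1}(X)\to\rH_i(\lk(x,X))\to\rH_i(X-x)\to\rH_i(X).
\end{equation}

Both criteria will come from the next lemma. The induction in its proof is a familiar one in the theory of Leray complexes; see Kalai and Meshulam \cite{KM}, and especially Holmsen and Lee \cite[Proposition 4.7]{HL}, who use it to pass a vanishing condition on links to induced subcomplexes. We run it in a single degree and keep track of the injections it produces.

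\begin{Lemma}\label{deletion}
Let $X$ be a simplicial complex and let $i\geq 0$. If $\rH_i(\lk(\alpha,X))=0$ for every non-empty face $\alpha$, then $X$ is tight in degree $i$.
\end{Lemma}

{\bf Proof:} Let $x$ be a vertex of $X$, let $\alpha$ be a face of $X-x$, possibly empty, and put $L=\lk(\alpha,X)$. The map
\[
\rH_i(\lk(\alpha,X-x))=\rH_i(L-x)\longrightarrow\rH_i(L)
\]
is injective. Indeed, if $x$ is not a vertex of $L$, it is the identity. Otherwise, by (\ref{MV}), its kernel is the image of $\rH_i(\lk(x,L))=\rH_i(\lk(\alpha\cup\{x\},X))=0$.

For $\alpha=\emptyset$, this says that $\rH_i(X-x)\to\rH_i(X)$ is injective. For $\alpha\neq\emptyset$, it says that $X-x$ again satisfies the hypothesis of the lemma. Any induced subcomplex $Y$ is reached by deleting vertices one at a time, so $\rH_i(Y)\to\rH_i(X)$ is a composite of injections. $\hfill\Box$

\medskip

When there is no boundary, we shall create one by deleting a vertex. The effect of this on homology is well known, and we include the proof.

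\begin{Lemma}\label{puncture}
Let $x$ be a vertex of a connected $\F$-orientable $\F$-homology manifold $N$ without boundary, of dimension $n\geq 1$. Then $\rH_i(N-x)\to\rH_i(N)$ is injective for all $i$. If $N$ is an $\F$-homology sphere, then $N-x$ is acyclic.
\end{Lemma}

{\bf Proof:} Each $(n-1)$-face lies in exactly two facets; call these adjacent. The resulting graph on the facets is connected. For, the facets through any one vertex lie in one component (clearly if $n=1$, and by induction applied to the link if $n>1$), and $N$ is connected. An $n$-cycle with coefficient zero at one facet has coefficient zero at the adjacent facets, and hence everywhere. Thus $\rH_n(N-x)=0$.

By (\ref{MV}), the non-zero space $\rH_n(N)$ now injects into $\rH_{n-1}(\lk(x,N))\cong\F$, and so maps onto it. The link has no other reduced homology. Hence $\rH_i(\lk(x,N))\to\rH_i(N-x)$ is zero for all $i$, and (\ref{MV}) gives the first assertion. The second follows from the first and $\rH_n(N-x)=0$. $\hfill\Box$

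\medskip

The following lemma takes the place of duality. Its proof is related to an observation of Bagchi and Datta \cite[proof of Theorem 2.10]{BD1}: the cone over a vertex antistar of a $(k+1)$-neighbourly polytopal $d$-sphere is $(d-k)$-stacked. See also \cite[Lemma 5.8]{Ef}.

\begin{Lemma}\label{upper}
An $\F$-orientable $(k+1)$-neighbourly $\F$-homology $d$-manifold $M$ without boundary is tight in each degree $i\geq d-k$.
\end{Lemma}

{\bf Proof:} By (ii), $M$ is connected and we may assume $1\leq i\leq d$. Every proper induced subcomplex of $M$ is an induced subcomplex of $M-x$ for some vertex $x$. So, by Lemma \ref{puncture}, it is enough to check that $M-x$ satisfies the hypothesis of Lemma \ref{deletion}.

Let $\alpha$ be a non-empty face of $M-x$. Its link in $M-x$ is $L-x$, where $L=\lk(\alpha,M)$ is an $\F$-homology sphere of dimension $d-\#\alpha$. If $d-\#\alpha<i$, then $\rH_i(L-x)=0$ for dimension reasons. Otherwise $\dim L\geq 1$ and $\#\alpha\leq d-i\leq k$. Then $x$ is a vertex of $L$ by neighbourliness, and $L-x$ is acyclic by Lemma \ref{puncture}. $\hfill\Box$

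\medskip

We now obtain the two criteria.

\begin{Theorem}\label{with}
If an $\F$-homology manifold with boundary $\Delta$ is $(k+1)$-neighbourly and $k$-stacked, then it is $\F$-tight.
\end{Theorem}

{\bf Proof:} Let $\dim\Delta=d+1$, and let $\alpha$ be a non-empty face. If $\alpha\in\partial\Delta$, its link is acyclic. If not, then $\#\alpha\geq d-k+2$ by stackedness, so its link has dimension at most $k-1$. Lemma \ref{deletion} therefore applies in every degree $i\geq k$. Connectedness and the degrees $i\leq k-1$ are covered by (ii). $\hfill\Box$

\begin{Theorem}\label{without}
If an $\F$-orientable $\F$-homology manifold $M$ without boundary, of any dimension $d$, is $(k+1)$-neighbourly and $k$-stacked, then it is $\F$-tight.
\end{Theorem}

{\bf Proof:} By (ii) and Lemma \ref{upper}, $M$ is connected and tight in the degrees $i\geq d-k$. Let $0\leq i\leq d-k-1$, and write $M=\partial\Delta$ with $\Delta$ $k$-stacked. Then $M$ and $\Delta$ have the same $(i+1)$-skeleton. In particular they have the same vertices, so $\Delta\supseteq M$ is also $(k+1)$-neighbourly. By Theorem \ref{with}, $\Delta$ is tight in degree $i$, and by (i) so is $M$. $\hfill\Box$

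\medskip

Theorem \ref{with} is Theorem 13 of \cite{Ba}. Theorem \ref{without} is Theorem 14 of \cite{Ba} when $d\neq 2k+1$, and Conjecture A of that paper when $d=2k+1$. The proof in \cite{Ba} works with the sigma- and mu-vectors of \cite{BD2,Ba2}, which are weighted sums of Betti numbers of induced subcomplexes. (For their connection with Stanley--Reisner rings, see Murai \cite{Mu}.) That proof uses Alexander duality to make the relevant entries vanish. It then draws on the Morse inequalities for the mu-vector, their equality cases and the symmetry of the mu-vector, all from \cite{Ba2}, as well as Poincar\'e duality and the Dehn--Sommerville equations. None of these is needed above.

Comparing the skeleta of a stacked manifold and its boundary is an idea found in \cite[Theorem 4.4]{MN} and \cite[Corollary 2]{Ba}. In \cite{Ba} the comparison is made in the vertex links, where it gives nothing if $d=2k+1$. We make it in $M$ itself, and transfer injectivity rather than Betti numbers; this is why no dimension is lost. The case $d=2k+1$ was known for manifolds with $k$-stellated vertex links \cite[Theorem 2.24]{BD1}, and in particular for $k=1$ (see also \cite{BDSS}). We are not aware of an earlier proof in general. Finally, for $d=2k$, observation (ii) and Lemma \ref{upper} already cover all degrees. This recovers K\"uhnel's theorem \cite{Ku} that no stackedness hypothesis is needed in that dimension.

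\vskip 1em
\noindent{\bf Example:} Bagchi and Datta \cite{BD2} noted that, when $d=2k+1$, it is not enough for the vertex links of $M$ to be $k$-stacked. So the use of $\Delta$ in Theorem \ref{without} cannot be replaced by this local hypothesis. For a concrete instance (cf.\ \cite[Section 4]{MN}), take disjoint sets $\alpha,\beta$ of size $k+2$, and let $S=\partial\alpha\ast\partial\beta$ be the join of the boundaries of the simplices they span. This is a $(k+1)$-neighbourly $(2k+1)$-sphere. The link of $x\in\alpha$ bounds the join of $\partial(\alpha\setminus\{x\})$ with the full simplex on $\beta$. Every interior face of this $(2k+1)$-ball contains $\beta$, so the ball is $k$-stacked. By symmetry, all vertex links of $S$ are $k$-stacked. But $S[\alpha]$ is a $k$-sphere while $\rH_k(S)=0$. Thus $S$ fails to be tight in degree $k$, the one degree not covered by (ii) and Lemma \ref{upper}.

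\end{document}
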